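\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}

\newcommand{\cv}{\widetilde{v}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Stability for the $\mW_3$-functional]{A short proof of the stability of shrinking Ricci solitons for the $\mW_3$-functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{manifold with density, renormalized volume coefficient, gradient Ricci soliton, second variation, $\mW$-functional}
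\subjclass[2020]{Primary 53C21; Secondary 53C25, 58E11}
\begin{abstract}
We give short proofs of Case's theorems that the third weighted renormalized volume coefficient is variational and that shrinking gradient Ricci solitons are stable for its $\mW$-functional. Stability and the description of the null space are both read off from an exact formula, which writes the second variation as a sum of two nonnegative terms.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

In conformal geometry, the renormalized volume coefficients are corrections of the $\sigma_k$-curvatures which restore their variational structure and are well adapted to Einstein metrics~\cite{ChangFang,ChangFangGraham}. Case~\cite{CaseSigma,Case} developed a parallel theory for manifolds with density. There gradient Ricci solitons play the part of Einstein metrics, and Perelman's $\mW$-functional~\cite{Perelman} plays the part of the total scalar curvature.

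This note gives short proofs of the two theorems of~\cite{Case}, which concern the third coefficient. Given a manifold with density $(M^n,g,e^{-\phi}\dvol)$ and $\tau>0$, put $d\nu:=(4\pi\tau)^{-n/2}e^{-\phi}\dvol$ and
\[
 S := \frac{\tau}{2}\left(R+2\Delta\phi-\lv\nabla\phi\rv^2\right)+\frac{\phi-n}{2}, \qquad
 P := \tau\left(\Ric+\nabla^2\phi\right)-\frac12 g .
\]
The first three \emph{weighted renormalized volume coefficients} are given by
\begin{gather*}
 \tau\cv_{1,\phi} = S, \qquad \tau^2\cv_{2,\phi} = \frac12\left(S^2-\lv P\rv^2\right), \\
 \tau^3\cv_{3,\phi} = \frac16S^3-\frac12S\lv P\rv^2+\frac13\tr P^3+\frac{\tau}{3}\lp\mB P,P\rp .
\end{gather*}
Here $\mB$ is the linear operator~\eqref{eqn:B} below, and $\tau^{-1}\mB P$ is the weighted Bach tensor. We study
\[
 \mW_3(g,\phi,\tau) := \int_M\left(\tau^3\cv_{3,\phi}+\frac{\tau}{8}\cv_{1,\phi}\right)d\nu
\]
on the set $\mC_1(g)$ of pairs $(\phi,\tau)$ with $\int_M d\nu=1$, and on its slices $\mC_1(g,\tau)$ with $\tau$ fixed. The first theorem identifies the Euler equation on a slice.

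\begin{thm}[Case]
 \label{thm:variational}
 The critical points of $\mW_3\colon\mC_1(g,\tau)\to\bR$ are exactly those $\phi$ for which
 \[ \cv_{3,\phi}-\frac{1}{2\tau}\cv_{2,\phi}+\frac{1}{8\tau^2}\cv_{1,\phi} \]
 is constant.
\end{thm}

The second theorem allows $\tau$ to vary. A \emph{volume-normalized shrinking gradient Ricci soliton} is a complete connected manifold with density for which $P=0$ and $(\phi,\tau)\in\mC_1(g)$. The model is the \emph{Gaussian} $(\bR^n,dx^2,e^{-\lv x\rv^2/4\tau}\dvol)$. A soliton \emph{factors through a $k$-dimensional Gaussian} if $k$ is the largest integer for which there is an isometric splitting $M=N\times\bR^k$ with $\phi=\phi_N+\lv x\rv^2/4\tau$ and $\phi_N\in C^\infty(N)$. Tangent vectors to $\mC_1(g)$ are pairs $(\psi,t)$ with $\int_M(\psi+\frac{nt}{2\tau})\,d\nu=0$. At a critical point, $\mW_3''[\psi,t]$ denotes the second derivative of $\mW_3$ along a path in $\mC_1(g)$ with velocity $(\psi,t)$. The integrability conventions for noncompact $M$ are given in Sections~\ref{sec:first} and~\ref{sec:second}.

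\begin{thm}[Case]
 \label{thm:stability}
 Every volume-normalized shrinking gradient Ricci soliton is a critical point of $\mW_3\colon\mC_1(g)\to\bR$ at which $\mW_3''\geq0$. Exactly one of the following occurs.
 \begin{enumerate}
  \item The soliton is a Gaussian, and the null space of $\mW_3''$ has dimension $n+1$.
  \item The soliton factors through a $k$-dimensional Gaussian with $1\leq k\leq n-1$, and the null space has dimension $k$.
  \item The soliton has no Gaussian factor, and $\mW_3''$ is positive definite.
 \end{enumerate}
\end{thm}

We deduce Theorem~\ref{thm:stability} from an identity. On a soliton, $2S$ is a constant $\mu$, namely Perelman's entropy. With $u:=\psi+\frac{t}{\tau}(\phi-\mu)$, we show that
\begin{equation}
 \label{eqn:main}
 8\,\mW_3''[\psi,t] = (1-\mu)^2\int_M\Bigl(\tau\lv\nabla u\rv^2-\frac{u^2}{2}\Bigr)d\nu
 + \Bigl(\mu^2-4\mu+\frac{11}{3}\Bigr)t^2\int_M\lv\Ric\rv^2\,d\nu .
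\end{equation}
The first term corresponds to the lower bound obtained in~\cite{Case}, and the second is the exact remainder.

The proof in~\cite{Case} starts by varying the three coefficients in both $\phi$ and $\tau$ at an arbitrary point of $\mC_1(g)$. This uses the weighted Newton tensors and the divergence of the Bach tensor, by way of several results of~\cite{CaseSigma}. The first variation is then split into four integrals, each is differentiated, and three are estimated by a sharp $L^2$-bound on the potential. Khaitan~\cite{Khaitan} later constructed a weighted ambient metric and used it to treat coefficients of all orders. His stability theorem is for compact solitons with $\tau$ fixed.

Our proof of~\eqref{eqn:main} works only at the soliton. Since $S$ is constant and $P$ vanishes there, just three terms of the integrand survive two differentiations. In the variable $u$, the variation of $P$ is an orthogonal sum of a Hessian and a multiple of $\Ric$, and this lets us evaluate all three terms exactly. Theorem~\ref{thm:variational} is proved separately, by the same cancellation as in~\cite{Case}, but with the self-adjointness of $\mB$ in place of the divergence formula.

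Several ingredients are due to others. The orthogonality of $\Ric$ to Hessians is familiar from the second variation of Perelman's entropy~\cite{CaoHamiltonIlmanen,CaoZhu}. The second variation of $\int S\,d\nu$, one of our three terms, was studied in~\cite[Theorem~9.2]{CaseSigma}. Lemma~\ref{lem:gap} is due to Bakry and \'Emery~\cite{BakryEmery} and Cheng and Zhou~\cite{ChengZhou}. We prove each of these in the form that we need. The one deep fact that we quote is the inequality $\mu\leq0$, on which~\cite{Case} also relies. It serves only to determine the signs of the two coefficients in~\eqref{eqn:main}.

\section{Some preliminary results}
\label{sec:prelim}

Replacing $(g,\tau)$ by $(cg,c\tau)$ does not change $S$, $d\nu$ or $\mW_3$. We therefore assume from now on that $\tau=1$ at the point where variations are taken. All integrals are over $M$ with respect to $d\nu$, and $\lV\cdot\rV$ is the norm of $L^2(d\nu)$.

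Our curvature convention is $g^{kl}R_{ikjl}=R_{ij}$. The weighted divergence $\delta_\phi$ contracts $\nabla^k-\nabla^k\phi$ with the first index of a tensor, and $\Delta_\phi=\Delta-\lp\nabla\phi,\nabla\,\cdot\,\rp$. For a symmetric two-tensor $h$, set $(dh)_{ijk}:=\nabla_ih_{jk}-\nabla_jh_{ik}$ and
\begin{equation}
 \label{eqn:B}
 (\mB h)_{ij} := (\nabla^k-\nabla^k\phi)(dh)_{kij}+R_{ikjl}h^{kl} .
\end{equation}
Clearly $\mB g=\Ric$. Also, $\mB$ is formally self-adjoint on symmetric tensors, because
\[ \int\lp\mB h,\bar h\rp = \int\Bigl(-\frac12(dh)_{ijk}(d\bar h)^{ijk}+R_{ikjl}h^{kl}\bar h^{ij}\Bigr) \]
whenever $h$ or $\bar h$ has compact support.

\begin{lem}
 \label{lem:identities}
 On any manifold with density, and for any smooth function $u$,
 \begin{align}
  \label{eqn:commute} \delta_\phi\nabla^2u & = d\Delta_\phi u+(\Ric+\nabla^2\phi)(\nabla u), \\
  \label{eqn:bianchi} \delta_\phi P & = dS, \\
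  \label{eqn:BHess} (\mB\nabla^2u)_{ij} & = (dP)_{jli}\nabla^lu .
 \end{align}
\end{lem}

\begin{proof}
 The Ricci identity and the contracted second Bianchi identity are
 \[ (d\nabla^2u)_{ijk}=R_{ijkl}\nabla^lu, \qquad \nabla^kR_{kijl}=(d\Ric)_{jli} . \]
 Their traces are $\delta\nabla^2u=d\Delta u+\Ric(\nabla u)$ and $2\delta\Ric=dR$. Together with $\delta_\phi g=-d\phi$, these give~\eqref{eqn:commute} and~\eqref{eqn:bianchi}. The untraced identities, with $u=\phi$, give $(\nabla^k-\nabla^k\phi)R_{kijl}=(dP)_{jli}$. Hence
 \[ (\mB\nabla^2u)_{ij} = (\nabla^k-\nabla^k\phi)(R_{kijl}\nabla^lu)+R_{ikjl}\nabla^k\nabla^lu = (dP)_{jli}\nabla^lu , \]
 since the two terms containing $\nabla^2u$ cancel.
\end{proof}

For the rest of this section $M$ is a volume-normalized shrinking gradient Ricci soliton. By~\eqref{eqn:bianchi}, $\mu:=2S$ is constant. Put
\[ L:=-\Delta_\phi-\frac12, \qquad Q(u):=\lV\nabla u\rV^2-\frac12\lV u\rV^2, \qquad \phi_0:=\phi-\frac n2-\mu . \]
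Since $2S=\tr P+\Delta_\phi\phi+\phi-\frac n2$, we have $\Delta_\phi\phi_0=-\phi_0$, that is,
\begin{equation}
 \label{eqn:phi0}
 L\phi_0=\frac12\phi_0 .
\end{equation}
Subtracting $\Delta_\phi\phi=-\phi_0$ from $\tr P=0$ also gives $R+\lv\nabla\phi\rv^2=\phi-\mu$.

We quote the following facts. The last is needed only when $M$ is noncompact.
\begin{enumerate}
 \item[(a)] If $g$ is complete, $\Ric+\nabla^2f=\frac12g$ and $R+\lv\nabla f\rv^2=f$, then $\int_M e^{-f}\dvol\leq(4\pi)^{n/2}$. This is due to Yokota~\cite{Yokota,YokotaAddendum}; see also~\cite[Theorem~1.3]{LiWang} and, for bounded curvature, \cite[Theorem~1.1]{CarrilloNi}. Taking $f=\phi-\mu$ shows that $\mu\leq0$.
 \item[(b)] A complete connected manifold carrying a function with $\nabla^2\phi=\frac12g$ is Euclidean space~\cite{Tashiro}. Thus a soliton with $\Ric\equiv0$ is a Gaussian.
 \item[(c)] The potential of a complete noncompact shrinking soliton grows quadratically, and the volume of balls grows at most polynomially~\cite[Theorems~1.1 and~1.2]{CaoZhou}. Thus $\phi\in L^p(d\nu)$ for all $p<\infty$. Also, by completeness, $L$ is essentially self-adjoint on $C_c^\infty(M)$; see~\cite[Section~3.2]{BGL}.
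\end{enumerate}
So $L$ is self-adjoint on $\mD:=\{u\in L^2:\Delta_\phi u\in L^2\}$, its quadratic form is $Q$ on $W^{1,2}(d\nu)$, and $C_c^\infty(M)$ is dense in $\mD$ in the graph norm. Both $1$ and $\phi_0$ lie in $\mD$. In particular, $\int\Delta_\phi u=0$ for all $u\in\mD$, and $\int\phi_0=0$.

\begin{lem}
 \label{lem:bochner}
 We have $\Ric\in L^2$, and every $u\in\mD$ satisfies
 \begin{equation}
  \label{eqn:bochner}
  \lV\nabla^2u\rV^2=\lV Lu\rV^2+\frac12Q(u), \qquad \int\lp\Ric,\nabla^2u\rp=0 .
 \end{equation}
\end{lem}

\begin{proof}
 On a soliton, \eqref{eqn:commute} reads $\delta_\phi\nabla^2u=-dLu$. For $u\in C_c^\infty(M)$ this gives $\lV\nabla^2u\rV^2=\int\lp dLu,du\rp=\int Lu\,(Lu+\frac12u)$, which is the first identity. By density it holds on $\mD$, and $\nabla^2\colon\mD\to L^2$ is continuous. In particular, $\Ric=\frac12g-\nabla^2\phi_0$ is in $L^2$. By~\eqref{eqn:phi0}, $\delta_\phi\Ric=-\frac12d\phi+dL\phi_0=0$. This gives the second identity on $C_c^\infty(M)$, and hence on $\mD$.
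\end{proof}

\begin{lem}
 \label{lem:gap}
 If $u\in W^{1,2}(d\nu)$ and $\int u=0$, then $Q(u)\geq0$, with equality exactly when $u\in\ker L$. Moreover, $M$ factors through a Gaussian of dimension $k=\dim\ker L$, whose coordinate functions span $\ker L$.
\end{lem}

\begin{proof}
 By~\eqref{eqn:bochner}, $L(L+\frac12)\geq0$, so the spectrum of $L$ misses $(-\frac12,0)$. Also $L\geq-\frac12$, and the eigenspace for $-\frac12$ consists of the constants. Thus $L\geq0$ on functions of mean zero, which proves the first claim.

 Elements of $\ker L$ have mean zero and, by~\eqref{eqn:bochner}, parallel gradient. So $\ker L$ has a basis $x_1,\dotsc,x_k$ whose gradients are parallel and orthonormal. Their flows split $M$ isometrically as $N\times\bR^k$, with the $x_j$ as Euclidean coordinates. The equation $Lx_j=0$ says that $\partial_j\phi=x_j/2$, so $\phi=\phi_N+\lv x\rv^2/4$. Conversely, the coordinates of any Gaussian factor lie in $\ker L$, so $k$ is maximal.
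\end{proof}

\section{The first variation of $\mW_3$}
\label{sec:first}

A dot denotes the derivative at $s=0$ along a path with parameter $s$. In this section $\tau=1$ is fixed and $\dot\phi=\psi$ has mean zero. If $M$ is noncompact, the variation is taken to have compact support. Every such $\psi$ occurs, for example along the path $\phi-\log(1-s\psi)$.

\begin{proof}[Proof of Theorem~\ref{thm:variational}]
 We have $\dot S=\Delta_\phi\psi+\frac12\psi$ and $\dot P=\nabla^2\psi$. Write $\cv_{3,\phi}=\sigma+\frac13\lp\mB P,P\rp$ and $\omega_j:=(dP)_{ijk}P^{ik}$. Then
 \[ \dot\sigma=\cv_{2,\phi}\Bigl(\Delta_\phi\psi+\frac12\psi\Bigr)+\lp P^2-SP,\nabla^2\psi\rp . \]
 By~\eqref{eqn:bianchi}, the terms containing $dS$ cancel in
 \[ \bigl(d\cv_{2,\phi}+\delta_\phi(P^2-SP)\bigr)_j = -P^{ik}\nabla_jP_{ik}+P^{ik}\nabla_iP_{jk}=\omega_j . \]
 Integrating by parts, $\int\dot\sigma=\frac12\int\cv_{2,\phi}\psi-\int\omega(\nabla\psi)$.

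 The derivative of $\lp\mB P,P\rp$ is
 \[ \lp\dot\mB P,P\rp+\lp\mB\nabla^2\psi,P\rp+\lp\mB P,\nabla^2\psi\rp . \]
 The first term equals $\omega(\nabla\psi)$, because $(\dot\mB P)_{ij}=-(dP)_{kij}\nabla^k\psi$. So does the second, by~\eqref{eqn:BHess}. The third has the same integral as the second, by self-adjointness. Thus $\omega$ cancels, and the derivative of $\cv_{3,\phi}$ has integral $\frac12\int\cv_{2,\phi}\psi$. Since $\int\dot S=0$ and the derivative of $d\nu$ is $-\psi\,d\nu$,
 \[ \dot\mW_3=-\int\Bigl(\cv_{3,\phi}-\frac12\cv_{2,\phi}+\frac18\cv_{1,\phi}\Bigr)\psi . \]
 This vanishes for all $\psi$ of mean zero exactly when the bracket is constant.
\end{proof}

\section{The second variation of $\mW_3$}
\label{sec:second}

Consider a smooth path in $\mC_1(g)$ through a soliton, with $(\dot\phi,\dot\tau)=(\psi,t)$. If $M$ is compact, every such path is called \emph{admissible}.

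If $M$ is noncompact, $\mW_3$ need not be finite on all of $\mC_1(g)$, and~\cite{Case} leaves the class of paths implicit. We call a path admissible if $\mW_3$ and $\int d\nu$ can be differentiated twice at $s=0$ under the integral sign, $\psi\in\mD$, and $\ddot\phi$, $\nabla\ddot\phi$, $\Delta_\phi\ddot\phi$ are integrable. The last condition gives $\int\Delta_\phi\ddot\phi=0$, by using cutoff functions with bounded gradient. No curvature bound is assumed. Translations of a Gaussian factor and dilations of a Gaussian are admissible. So is every path that changes $\phi$ only by constants outside a fixed compact set, since there the integrand of $\mW_3$ is a polynomial in $\phi$ plus a multiple of $R$. The velocities of these paths are dense among tangent vectors with $\psi\in W^{1,2}(d\nu)$, and we extend $\mW_3''$ to all such vectors by continuity, using~\eqref{eqn:main}.

\begin{thm}
 \label{thm:formula}
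 Along any admissible path through a volume-normalized shrinking gradient Ricci soliton, $\dot\mW_3=0$ and $\ddot\mW_3$ is given by~\eqref{eqn:main}.
\end{thm}

\begin{proof}
 Put $\psi_0:=\psi+\frac{nt}{2}$, so that $u=\psi_0+t\phi_0$. The first two derivatives of $d\nu$ are $-\psi_0\,d\nu$ and $\bigl(\psi_0^2-\ddot\phi-\frac n2(\ddot\tau-t^2)\bigr)d\nu$. As the total mass is constant,
 \begin{equation}
  \label{eqn:mass}
  \int\psi_0=\int u=0, \qquad \int\ddot\phi+\frac n2\ddot\tau=\lV\psi_0\rV^2+\frac n2t^2 .
 \end{equation}
 At $s=0$ we have $R+2\Delta\phi-\lv\nabla\phi\rv^2=\frac n2-\phi_0$. Differentiating the definitions of $S$ and $P$, and using~\eqref{eqn:phi0}, we find
 \begin{align}
  \label{eqn:Pdot} \dot P & = \frac t2g+\nabla^2\psi = t\Ric+\nabla^2u , \\
  \label{eqn:Sdot} \dot S & = \frac t2\Bigl(\frac n2-\phi_0\Bigr)+\Delta_\phi\psi+\frac12\psi = -Lu , \\
  \label{eqn:Sddot} \ddot S & = \frac{\ddot\tau}{2}\Bigl(\frac n2-\phi_0\Bigr)+\Delta_\phi(2t\psi+\ddot\phi)-\lv\nabla\psi\rv^2+\frac12\ddot\phi .
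 \end{align}

 The integrand of $\mW_3$ is
 \[ F=\frac16S^3+\frac18S-\frac12S\lv P\rv^2+\frac13\tr P^3+\frac\tau3\lp\mB P,P\rp . \]
 At $s=0$ we have $S=\frac\mu2$ and $P=0$. So $F$ is constant there, and its value contributes nothing to the variations because the mass is fixed. Moreover $\dot F=\frac{1+\mu^2}{8}\dot S$. Since $\int\dot S=\frac12\int u=0$, we get $\dot\mW_3=0$. Differentiating once more,
 \begin{equation}
  \label{eqn:three}
  \ddot\mW_3=\frac{1+\mu^2}{8}\int\bigl(\ddot S-2\dot S\psi_0\bigr)+\frac\mu2\bigl(\lV\dot S\rV^2-\lV\dot P\rV^2\bigr)+\frac23\int\lp\mB\dot P,\dot P\rp .
 \end{equation}
 We evaluate the three terms in turn.

 By~\eqref{eqn:Sddot} and~\eqref{eqn:mass}, $\int\ddot S=\frac n4t^2-Q(\psi_0)$. By~\eqref{eqn:Sdot},
 \[ -2\int\dot S\psi_0=2\int\psi_0Lu=Q(u)+Q(\psi_0)-t^2Q(\phi_0) . \]
 Lemma~\ref{lem:bochner} and~\eqref{eqn:phi0} show that $Q(\phi_0)=\lV\nabla^2\phi\rV^2$ and that $\frac12g=\Ric+\nabla^2\phi$ is an orthogonal sum. Hence $\frac n4-Q(\phi_0)=\lV\Ric\rV^2$, and
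 \[ \int\bigl(\ddot S-2\dot S\psi_0\bigr)=Q(u)+t^2\lV\Ric\rV^2 . \]
 Next, \eqref{eqn:Pdot}, \eqref{eqn:Sdot} and Lemma~\ref{lem:bochner} give
 \[ \lV\dot S\rV^2-\lV\dot P\rV^2=-\frac12Q(u)-t^2\lV\Ric\rV^2 . \]
 Finally, $\mB$ annihilates Hessians on a soliton by~\eqref{eqn:BHess}, so $\mB\dot P=\frac t2\mB g=\frac t2\Ric$ and
 \[ \int\lp\mB\dot P,\dot P\rp=\frac12t^2\lV\Ric\rV^2 . \]
 Substituting into~\eqref{eqn:three},
 \[ 8\,\ddot\mW_3=(1+\mu^2-2\mu)\,Q(u)+\Bigl(1+\mu^2-4\mu+\frac83\Bigr)t^2\lV\Ric\rV^2 . \]
 This is~\eqref{eqn:main} for $\tau=1$, and the general case follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
 The soliton is critical by Theorem~\ref{thm:formula}. The linear map $(\psi,t)\mapsto(u,t)$ identifies tangent vectors with pairs consisting of a function of mean zero and a real number. Since $\mu\leq0$, both coefficients in~\eqref{eqn:main} are positive. By Lemma~\ref{lem:gap}, $\mW_3''\geq0$, and its null space is
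 \[ \left\{(u,t) : u\in\ker L,\ t\Ric\equiv0\right\} . \]
 Let $k=\dim\ker L$, which is the dimension of the Gaussian factor. If $\Ric\equiv0$, then the soliton is a Gaussian by~(b), so $k=n$ and the null space has dimension $n+1$. Otherwise $M$ is not flat, so $k\leq n-1$, and the null space is $\ker L\times\{0\}$. This is the second alternative if $k\geq1$ and the third if $k=0$.
\end{proof}

\end{document}
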